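# Borg's theorem for two angular momenta and for monotone perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a real potential $q\in L_2(0,1)$ from the Dirichlet eigenvalues $E_{l,n}$ and $E_{l+1,n}$ of the radial Schrödinger operator with two neighbouring angular momenta. Put $\lambda_n=E_{l,n}$ and $\mu_n=E_{l+1,n}-2(l+1)$. The main result is that every pair of interlacing sequences $\{\lambda_n\}$, $\{\mu_n\}$ with the necessary asymptotics comes from exactly one potential. No smallness is assumed, and the recovery is uniformly Lipschitz stable. Uniqueness is proved in a wider setting: a Sturm–Liouville operator $H$ is determined by the spectra of $H$ and $H+V$ when $V$ is a known positive decreasing function and the two spectra interlace.

## §1. Introduction. Statement of the main theorem

We give a global solution of an inverse Sturm–Liouville problem in which the two spectra belong to different equations with the same boundary conditions. Our model is the classical problem with the Dirichlet and Dirichlet–Neumann spectra. These spectra determine the potential (Borg [4]), they are characterized by interlacing and asymptotics (see [13, Ch. 3]), and the recovery is uniformly stable (Savchuk and Shkalikov [16], Hryniv [10]). In [16] stability rests on the theorem of [15] that the spectral mapping is weakly nonlinear, that is, a compact perturbation of a linear isomorphism. We prove the analogues of all three statements for two angular momenta.

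Let $q\in L_2=L_2(0,1)$ be real and let $l\ge0$ be an integer. Denote by $\mathcal L_l(q)$ the self-adjoint operator defined by the quadratic form of the expression
$$-y''+l(l+1)x^{-2}y+q(x)y$$
on $\mathring W_2^1=\mathring W_2^1(0,1)$. Its eigenvalues $E_{l,1}<E_{l,2}<\dots$ are the Dirichlet eigenvalues of $-\Delta+q(|x|)$ in the unit ball of $\mathbb R^3$ with angular momentum $l$. Fix $l$ and put
$$\lambda_n=E_{l,n},\qquad \mu_n=E_{l+1,n}-2(l+1).$$
These are the eigenvalues of
$$H_0=\mathcal L_l(q),\qquad H_1=H_0+V,\qquad V(x)=2(l+1)(x^{-2}-1).\tag{1.1}$$
Since $V>0$ on $(0,1)$, we always have $\lambda_n<\mu_n$. Let $\lambda_n^0,\mu_n^0$ correspond to $q=0$. It is well known, and is shown again in §4, that
$$\lambda_n=\lambda_n^0+s_0+s_{2n-1},\qquad \mu_n=\mu_n^0+s_0+s_{2n},\tag{1.2}$$
where $s_0=\int_0^1q\,dx$ and $s=\{s_k\}_0^\infty\in\ell_2$. We write $F(q)=s$.

Every real $s\in\ell_2$ defines two sequences by (1.2). Let $\mathcal D$ be the open convex set of those $s$ for which
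$$\lambda_1<\mu_1<\lambda_2<\mu_2<\dots.\tag{1.3}$$
Let $\mathcal D(r,h)$ consist of the $s\in\mathcal D$ with $\|s\|\le r$ for which consecutive terms of (1.3) differ by at least $h>0$.

**Main Theorem.** *Let $l\ge0$ be an integer.*

1. *If the eigenvalues of $q$ satisfy $\mu_n\le\lambda_{n+1}$ for all $n$, then no other real potential in $L_2$ has the same two spectra.*
2. *Every $s\in\mathcal D$ equals $F(q)$ for some real $q\in L_2$, and $F:F^{-1}(\mathcal D)\to\mathcal D$ is a $C^1$ diffeomorphism.*
3. *If $F(q),F(\tilde q)\in\mathcal D(r,h)$, then*
$$C^{-1}\|F(q)-F(\tilde q)\|\le\|q-\tilde q\|\le C\|F(q)-F(\tilde q)\|,$$
*where $C$ depends only on $l,r,h$.*

The classical problem is the formal case $l=-1$, in which $V=0$ and the condition at $x=0$ changes from Neumann to Dirichlet. There interlacing is automatic. For $l\ge0$ it is automatic for large $n$, so it is a condition on finitely many eigenvalues, which can be read off from the data.

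The condition holds, for instance, for every smooth subharmonic radial potential, however large. Indeed, Baumgartner, Grosse and Martin [2] proved that $E_{l+1,n}<E_{l,n+1}$ for confining radial potentials in $\mathbb R^3$ with $\Delta q>0$, and the non-strict inequality survives when such potentials approximate the Dirichlet wall.

Assertion 1 is a special case of Theorem 3.1, in which $V$ is a general positive decreasing function. That theorem also covers the pairs $(l,l+2)$. It is of interest for regular operators too: any $q\in L_2$ is determined by the Dirichlet spectra of the potentials $q$ and $q+\epsilon(1-x)$ as soon as $0<\epsilon\le\min_n(\lambda_{n+1}-\lambda_n)$.

For one angular momentum, with norming constants or a second boundary condition as additional data, the inverse problem was studied in [1, 5, 9, 11, 17]. For two angular momenta with odd difference, Carlson and Shubin [6] showed that isospectral sets are locally finite-dimensional. Rundell and Sacks [14] raised the question of uniqueness and studied the problem linearized at $q=0$. The closest result is due to Gobin, Grébert, Helffer and Nicoleau [7], who proved uniqueness in a neighbourhood of $q=0$ for the pairs $(0,1)$, $(1,2)$ and $(0,3)$; see [8] for a Dirac analogue. These results on two angular momenta are local, whereas the Main Theorem is global and includes existence.

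As in Borg's work, uniqueness is deduced from the completeness of products of eigenfunctions. The new step is to pair an upper triangular transformation operator for one equation with a lower triangular one for the other. Monotonicity of $V$ gives the pairing a sign, and interlacing bounds it by a strictly smaller quantity. This bound is a form of the Birman–Schwinger principle, proved by a splitting similar to Lazer's [12]. For Jacobi matrices, to first order in $V$, the role of monotonicity is akin to the convexity theorem of Bloch, Flaschka and Ratiu [3]. The same pairing gives the a priori estimate needed for existence. The passage from weak nonlinearity to uniform stability follows the idea of [15, 16].

We make no claim about data that fail to interlace. Existence and stability are proved only for neighbouring angular momenta.

## §2. Triangular operators

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $P_a$ for multiplication by the indicator of $(0,a)$. An integral operator and its kernel are denoted by the same letter. Double integrals without limits are taken over $0<x<t<1$. Equations for functions in $\mathring W_2^1$ are understood in the sense of forms. A tilde marks objects belonging to a second potential $\tilde q$.

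We first recall standard estimates for $H=\mathcal L_l(q)$; see [9, 11, 17]. Let $\varphi(x,\lambda)$ be the solution of the eigenvalue equation with $\varphi\sim x^{l+1}/(2l+1)!!$ at zero, and put $\Delta(\lambda)=\varphi(1,\lambda)$. Let $\mathcal G(x,t,\lambda)$ be the solution with $\mathcal G=0$, $\partial_x\mathcal G=1$ at $x=t$. Put
$$\lambda=\omega^2,\qquad \tau=|\operatorname{Im}\omega|,\qquad \varrho(x)=\frac{|\omega|x}{1+|\omega|x},\qquad u_l(z)=\sqrt{\pi z/2}\,J_{l+1/2}(z).$$
For $|\omega|\ge1$ and $t\le x$,
$$\begin{gathered}
|u_l(\omega x)|+|\omega|\,|\omega^{l+1}\varphi(x,\lambda)-u_l(\omega x)|\le C\varrho(x)^{l+1}e^{\tau x},\\
|\omega|\,|\mathcal G(x,t,\lambda)|+\varrho(x)|\partial_x\mathcal G(x,t,\lambda)|\le C\varrho(x)^{l+1}\varrho(t)^{-l}e^{\tau(x-t)}.
\end{gathered}\tag{2.1}$$
For bounded $\lambda$ the corresponding upper bounds hold with $|\omega|$ replaced by $1$. Let $z_n$ be the eigenvalues of $H$ and $e_n$ the normalized eigenfunctions, positive near zero. With $\omega_n=\pi(n+l/2)$,
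$$\begin{gathered}
z_n=\omega_n^2+O(1),\qquad e_n(x)=\sqrt2\,u_l(\omega_nx)+O(1/n),\\
|e_n(x)|\le C\min(1,nx)^{l+1},\qquad |e_n'(1)|\asymp n,\qquad\|e_n/x\|^2\asymp n.
\end{gathered}\tag{2.2}$$
All these estimates are uniform for $q$ in a ball of $L_2$. Under weak convergence of potentials, each $z_n$ converges and each $e_n$ converges uniformly.

**Lemma 2.1.** *Let $H=\mathcal L_l(q)$, $\tilde H=\mathcal L_l(\tilde q)$ and $\zeta\in L_2$.*

*(a) Define $K_-$ by*
$$(K_-e_n)(x)=\int_0^x\tilde{\mathcal G}(x,t,z_n)\zeta(t)e_n(t)\,dt.$$
*Then $x^{-1}K_-$ is Hilbert–Schmidt, and $K_-(x,t)=0$ for $t>x$.*

*(b) Suppose that $H$ and $\tilde H$ have the same eigenvalues and that $\langle\zeta,e_n\tilde e_n\rangle=0$ for all $n$. Define $K_+$ by*
$$(K_+e_n)(x)=\int_x^1\tilde{\mathcal G}(t,x,z_n)\zeta(t)e_n(t)\,dt.$$
*Then $x^{-1}K_+$ is Hilbert–Schmidt, and $K_+(x,t)=0$ for $t<x$. The operators $K_\pm$ and their adjoints are bounded in $\mathring W_2^1$, and*
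$$\tilde HK_\pm-K_\pm H=-\zeta.\tag{2.3}$$

*Proof.* (a) By (2.1), $|K_-e_n(x)|\le Cn^{-1}\int_0^x|\zeta|$. Hardy's inequality gives $\|x^{-1}K_-e_n\|\le C/n$, so $x^{-1}K_-$ is Hilbert–Schmidt.

Let $f$ be supported in $(b,1)$ and let $x<b$. Put $\chi(t,\lambda)=\mathcal G(1,t,\lambda)$. The residue of $\varphi(x,\lambda)\chi(t,\lambda)/\Delta(\lambda)$ at $z_n$ is $-e_n(x)e_n(t)$. Hence $-(K_-f)(x)$ is the sum of the residues of
$$\frac{\langle f,\chi(\cdot,\lambda)\rangle}{\Delta(\lambda)}\int_0^x\tilde{\mathcal G}(x,t,\lambda)\zeta(t)\varphi(t,\lambda)\,dt.$$
On the circles $|\omega|=\omega_n+\pi/2$ this function is $O(|\omega|^{-2}e^{-\tau(b-x)})$ by (2.1). The contour integrals in $\lambda$ tend to zero, so $(K_-f)(x)=0$.

(b) Both functions $y=K_\pm e_n$ solve the differential equation $(\tilde H-z_n)y=-\zeta e_n$. By the Fredholm alternative this equation has a solution in the domain of $\tilde H$. The function $K_-e_n$ vanishes at $0$ and $K_+e_n$ vanishes at $1$, so each differs from that solution by a multiple of $\tilde e_n$. Thus both lie in the domain. Comparing derivatives at $x=1$ gives
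$$K_+e_n=K_-e_n+c_n\tilde e_n,\qquad c_n=-\frac{\langle\zeta,\vartheta_ne_n\rangle}{\tilde e_n'(1)},\qquad\vartheta_n(t)=\partial_x\tilde{\mathcal G}(1,t,z_n).$$
The solution $\vartheta_n$ has Cauchy data $(1,0)$ at $t=1$. For $t\ge1/n$ the Volterra equations with base point $1$ give
$$\vartheta_n=\cos\omega_n(1-t)+O(1/(nt)),\qquad e_n=\pm\sqrt2\sin\omega_n(1-t)+O(1/(nt)).$$
The product $\vartheta_ne_n$ is uniformly bounded on $(0,1)$ by (2.1). Therefore $\langle\zeta,\vartheta_ne_n\rangle$ is the sum of an $\ell_2$ sequence and $O(n^{-1/2})$, and $\sum nc_n^2<\infty$. By (2.2), $x^{-1}K_+$ is Hilbert–Schmidt. Triangularity follows as in (a), with $\varphi$ and $\chi$ interchanged.

Relation (2.3) holds on each $e_n$. Taking matrix elements, we also get $(H-z_n)K_\pm^*\tilde e_n=\zeta\tilde e_n$. Multiplication by $\zeta$ maps the domains of $H$ and $\tilde H$ boundedly into $L_2$. So $K_\pm$ and $K_\pm^*$ act boundedly between these domains, and by interpolation they are bounded in the form domain $\mathring W_2^1$. Relation (2.3) extends by continuity. ∎

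In the rest of this section and in §3, $V$ is more general than in (1.1). We assume that
$$V\text{ is positive and strictly decreasing on }(0,1),\qquad V-\frac{l'(l'+1)-l(l+1)}{x^2}\in L_\infty\tag{2.4}$$
for some integer $l'\ge l$. Then $H_1=H_0+V$ is an operator of the same kind as $H_0$, with $l'$ in place of $l$. Put
$$G(x,t)=V(x)-V(t),\qquad\text{so that}\quad 0<G(x,t)<V(x)\quad\text{for }x<t.$$

Let $(A,B)$ be one of the pairs $(H_0,H_1)$, $(H_1,H_0)$. Then $B=A+\varepsilon V$, with $\varepsilon=1$ for the first pair and $\varepsilon=-1$ for the second. Denote the eigenvalues and eigenfunctions of $A$ by $a_n,\alpha_n$, and those of $B$ by $b_m,\beta_m$.

**Lemma 2.2.** *Let $A,\tilde A,\zeta$ satisfy the hypotheses of Lemma 2.1(b), and let $K$ be the corresponding operator $K_+$. Let $K_-$ be the operator of Lemma 2.1(a) for $B,\tilde B,\zeta$. Put*
$$g_m(x)=\int_x^1G(x,t)K(x,t)\beta_m(t)\,dt.$$
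*Then*
$$(\tilde B-b_m)K\beta_m=-\zeta\beta_m+\varepsilon g_m.\tag{2.5}$$
*Moreover, for any function $W\ge V$,*
$$\sum_m\langle(K-K_-)\beta_m,g_m\rangle=\iint GK^2,\qquad\sum_m\int_0^1\frac{g_m^2}{W}=\iint\frac{G^2K^2}{W(x)}<\infty.\tag{2.6}$$

*Proof.* By (2.3), $\tilde BK-KB=-\zeta+\varepsilon(VK-KV)$, and $VK-KV$ has kernel $GK$. This gives (2.5). The kernels $V(x)^{1/2}(K-K_-)$ and $V(x)^{-1/2}GK$ are square integrable by Lemma 2.1. The pointwise product of $K_-$ and $K$ vanishes almost everywhere. So (2.6) is Parseval's identity in the variable $t$. ∎

## §3. Uniqueness. The case of a general monotone perturbation

Let $\lambda_n,\phi_n$ and $\mu_n,\psi_n$ be the eigenvalues and normalized eigenfunctions of $H_0=\mathcal L_l(q)$ and $H_1=H_0+V$. Assertion 1 of the Main Theorem is contained in the following result.

**Theorem 3.1.** *Let $V$ satisfy (2.4). Suppose that real potentials $q,\tilde q\in L_2$ have the same eigenvalues $\lambda_n$ and $\mu_n$, and that $\mu_n\le\lambda_{n+1}$ for all $n$. Then the products $\phi_n\tilde\phi_n$, $\psi_n\tilde\psi_n$ form a complete system in $L_2$, and $q=\tilde q$.*

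Interlacing enters through one inequality.

**Lemma 3.2.** *Let $T_0$ and $T_1=T_0+W$ be semibounded self-adjoint operators with discrete spectra and form domain $\mathring W_2^1$, where $0<W\le Cx^{-2}$. Suppose that, for some $j\ge0$, the first $j$ eigenvalues of $T_1$ are at most $z$ and the $(j+1)$-st eigenvalue of $T_0$ is at least $z$. If $f\in\mathring W_2^1$, $W^{-1/2}g\in L_2$, and*
$$(T_0-z)f=-g\qquad\text{or}\qquad(T_1-z)f=g,$$
*then $\langle f,g\rangle\le\int_0^1g^2/W$.*

*Proof.* Let $\mathfrak t$ be the form of $T_0-z$. Let $X_-$ be the span of the first $j$ eigenfunctions of $T_1$. Let $X_+\subset\mathring W_2^1$ consist of the functions orthogonal to the first $j$ eigenfunctions of $T_0$. Then $\mathfrak t[f]\ge0$ on $X_+$ and $\mathfrak t[f]\le-\int Wf^2$ on $X_-$. Hence $X_+\cap X_-=\{0\}$. Since $\dim X_-=\operatorname{codim}X_+=j$, every $f$ splits as $f_++f_-$ with $f_\pm\in X_\pm$.

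For the first equation we obtain
$$\langle f,g\rangle=-\mathfrak t[f]=-\mathfrak t[f_+]+2\langle g,f_-\rangle+\mathfrak t[f_-]\le2\langle g,f_-\rangle-\int Wf_-^2\le\int\frac{g^2}W.$$
The second equation can be written as $(T_0-z)f=-(Wf-g)$. The inequality just proved gives $\langle f,Wf-g\rangle\le\int(Wf-g)^2/W$, which is the assertion after expanding the square. ∎

*Proof of Theorem 3.1.* Let $\zeta$ be orthogonal to all the products. Apply Lemma 2.2 with $A=H_1$ and $B=H_0$. The hypotheses of Lemma 2.1(b) hold for $B$ as well. By (2.3) and (2.5), the function $w_n=(K-K_-)\phi_n$ lies in $\mathring W_2^1$ and satisfies
$$(\tilde H_0-\lambda_n)w_n=-g_n.$$
Lemma 3.2 applies with $T_0=\tilde H_0$, $W=V$, $z=\lambda_n$ and $j=n-1$. Summing over $n$ and using (2.6), we get
$$\iint GK^2\le\iint\frac{G}{V(x)}\,GK^2.$$
Both integrals are finite and $0<G<V(x)$, so $K=0$. Now (2.3) gives $\zeta=0$, which proves completeness. By Green's formula, $\tilde q-q$ is orthogonal to all the products. Hence $q=\tilde q$. ∎

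## §4. Weak nonlinearity of the mapping $F$

From now on $V$ is given by (1.1).

**Theorem 4.1.** *The mapping $F:L_2\to\ell_2$ is continuously differentiable and has the following properties.*

*(a) $F(q)=Uq+\Phi(q)$, where $U$ is a Fredholm operator of index zero. If $q_j\to q$ weakly, then $\Phi(q_j)\to\Phi(q)$ and $F'(q_j)\to F'(q)$ in norm.*

*(b) If the eigenvalues of $q$ satisfy $\mu_n\le\lambda_{n+1}$ for all $n$, then $F'(q)$ is an isomorphism.*

*(c) If $q$ is as in (b) and $\|q\|,\|\tilde q\|\le R$, then*
$$C(R)^{-1}\|F(q)-F(\tilde q)\|\le\|q-\tilde q\|\le C(R)\|F(q)-F(\tilde q)\|.$$

*Proof.* (a) The gradients of the coordinates $s_0$, $s_{2n-1}$, $s_{2n}$ are $1$, $\phi_n^2-1$, $\psi_n^2-1$. Let $U$ be the operator whose rows are these functions with $\phi_n^2$ and $\psi_n^2$ replaced by
$$2u_l^2\big(\pi(n+l/2)x\big)\quad\text{and}\quad2u_{l+1}^2\big(\pi(n+(l+1)/2)x\big).$$
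By (2.2), the $k$-th row of $F'(q)-U$ has norm $O(1/k)$, uniformly on balls. Each row is continuous under weak convergence of $q$, and $F(0)=0$. Thus all assertions of (a), the differentiability and (1.2) follow once we show that $U$ is bounded and has index zero.

We use the operators from [9, 14, 17]:
$$N_jf(x)=4jx^{-2j}\int_0^xt^{2j-1}f(t)\,dt,\qquad S_j=I-N_j.$$
They commute and are bounded in $L_2$ by Hardy's inequality. The Bessel recurrences give $\big(z^{2j}(u_j^2+u_{j-1}^2)\big)'=4jz^{2j-1}u_{j-1}^2$, that is, $u_j^2=-S_ju_{j-1}^2$. Since $S_j1=-1$, it follows that
$$2u_l^2(\omega x)-1=(-1)^{l+1}S_1\cdots S_l\cos2\omega x.$$
Let $Jf(x)=f(1-x)$ and $\Pi=\frac12(I+(-1)^lJ)$. Up to the signs of the coordinates,
$$U^*s=s_0+S_1\cdots S_l\,\big(\Pi+S_{l+1}(I-\Pi)\big)\sum_{k\ge1}s_k\cos\pi(k+l+1)x.\tag{4.1}$$
In particular, $U$ is bounded.

Let $\beta=4j$ or $\beta=2j$. The equation $f-\beta x^{-2j}\int_0^xt^{2j-1}f\,dt=g$ has, for every $g\in L_2$, the general $L_2$ solution
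$$f=g-\beta x^{\beta-2j}\int_x^1t^{2j-1-\beta}g\,dt+cx^{\beta-2j}.$$
So $S_j$ and $I-\frac12N_j$ have index $1$.

Write $N=N_{l+1}$. The operator $N-P_{1/2}NP_{1/2}$ has a bounded kernel, so $NJN$ is compact. Modulo compact operators,
$$\Pi+S_{l+1}(I-\Pi)\equiv\big(I+\tfrac12(-1)^lNJ\big)\big(I-\tfrac12N\big).$$
The first factor has index zero because $(NJ)^2$ is compact. The series in (4.1) omits $l+2$ cosines, and $s_0$ adds one dimension. Hence the index of $U^*$ is $l+1-(l+2)+1=0$.

(b) If $F'(q)\zeta=0$, then $\zeta$ is orthogonal to all $\phi_n^2$ and $\psi_n^2$. Theorem 3.1 with $\tilde q=q$ gives $\zeta=0$. The operator $F'(q)$ has index zero, so it is invertible.

(c) The left inequality holds because $F'$ is bounded on balls. Suppose the right one fails. Then there are admissible pairs $q_j\ne\tilde q_j$ with $\|F(q_j)-F(\tilde q_j)\|=o(\|q_j-\tilde q_j\|)$, and we may assume that they converge weakly to $q$ and $\tilde q$. We have $F(q)=F(\tilde q)$, and the inequalities $\mu_n\le\lambda_{n+1}$ persist in the limit. By Theorem 3.1, $q=\tilde q$. Then
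$$\int_0^1F'\big(\tilde q_j+t(q_j-\tilde q_j)\big)\,dt\to F'(q)$$
in norm, by (a). This contradicts (b). ∎

## §5. The a priori estimate

The existence proof will move the eigenvalues one at a time. We must show that the potential stays bounded during such a move.

**Theorem 5.1.** *Let $F(q)\in\mathcal D$. Consider a family of real potentials $\tilde q\in L_2$ whose two spectra differ from those of $q$ only in one fixed eigenvalue. Suppose that this eigenvalue stays in a compact part of the open interval allowed by (1.3). Then the family is bounded in $L_2$.*

Let $B$ be the operator whose eigenvalue $b_N$ is moved, and let $A$ be the other one. Put
$$\zeta=\tilde q-q,\qquad d=\varepsilon(b_N-\tilde b_N).$$
Thus $d>0$ means that the interval $[\lambda_N,\mu_N]$ becomes shorter. In this section the constants $C,c>0$ do not depend on the member $\tilde q$ of the family.

By Green's formula, $\langle\zeta,\alpha_n\tilde\alpha_n\rangle=0$ for all $n$. Let $K$ be the operator of Lemma 2.2, and let $M$ be the same operator with $q$ and $\tilde q$ interchanged. Put $\mathcal K=I+K$ and $\mathcal M=I+M$. The function $\mathcal K\alpha_n$ is the eigenfunction of $\tilde A$ with the same derivative at $x=1$ as $\alpha_n$. Hence $\mathcal M=\mathcal K^{-1}$, and there are numbers $\kappa_n>0$ such that
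$$\mathcal M^*\alpha_n=\kappa_n\tilde\alpha_n,\qquad\mathcal M\mathcal M^*\alpha_n=\kappa_n^2\alpha_n,\qquad\mathcal K^*\mathcal K\alpha_n=\kappa_n^{-2}\alpha_n.\tag{5.1}$$
Since $M$ is compact, $\kappa_n\to1$. Put $\Lambda=\|\mathcal M\|=\sup\kappa_n\ge1$.

We need two lemmas.

**Lemma 5.2.** *The functions $f_m=\mathcal K\beta_m$ satisfy $(\tilde B-b_m)f_m=\varepsilon g_m$, and*
$$\iint GK^2=\sum_m\langle f_m,g_m\rangle+d.\tag{5.2}$$

*Proof.* The equation follows from (2.5). Put $y_m=(I+K_-)\beta_m$. By (2.6),
$$\iint GK^2=\sum_m\langle f_m-y_m,g_m\rangle.$$
If $\varphi$ and $\Delta$ refer to $B$, then $y_m=\tilde\varphi(\cdot,b_m)/\|\varphi(\cdot,b_m)\|$. Integration by parts gives
$$\varepsilon\langle y_m,g_m\rangle=-f_m'(1)y_m(1).$$
This vanishes for $m\ne N$.

Let $m=N$. The kernel $K$ is triangular and square integrable, so $\|K\beta_N\|_{L_2(a,1)}=o(\|\beta_N\|_{L_2(a,1)})$ as $a\to1$. Both $f_N$ and $\beta_N$ are of class $C^1$ near $1$, so $f_N'(1)=\beta_N'(1)$. By Hadamard's theorem and (2.1),
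$$\tilde\Delta(\lambda)=\Delta(\lambda)\,\frac{\lambda-\tilde b_N}{\lambda-b_N}.$$
Also $\|\varphi(\cdot,b_N)\|^2=\Delta'(b_N)\,\partial_x\varphi(1,b_N)$. Therefore $f_N'(1)y_N(1)=b_N-\tilde b_N$, which gives (5.2). ∎

Put $d\nu(a)=-V'(a)\,da$. For any kernel $u$,
$$\iint Gu^2=\int_0^1\|P_au(I-P_a)\|_2^2\,d\nu(a).\tag{5.3}$$

**Lemma 5.3.** *Let $u(x,t)=\sum v_n\alpha_n(x)\alpha_n(t)$, where $\sum nv_n^2<\infty$. Then*
$$\sum nv_n^2\le C\iint Gu^2,\qquad\sum v_n^2\le C\iint\frac{t-x}{t^3}\,u^2.\tag{5.4}$$

*Proof.* By (2.2) both sides are continuous in the norm $(\sum nv_n^2)^{1/2}$, so we may assume that the sum is finite.

*The first inequality.* Since $u$ is symmetric,
$$\|P_au(I-P_a)\|_2^2=\tfrac12\|P_au-uP_a\|_2^2=\tfrac12\sum_{n,m}(v_n-v_m)^2\Big(\int_0^a\alpha_n\alpha_m\Big)^2.$$
Let $2n\le m\le3n$ with $n$ large, and let $\frac1{12n}<a<\frac1{6n}$. The Bessel functions in (2.2) are positive on $(0,\pi)$, so $\int_0^a\alpha_n\alpha_m\ge c/n$. This interval of values of $a$ has $\nu$-measure at least $cn^2$. Hence $\int(\int_0^a\alpha_n\alpha_m)^2\,d\nu\ge c$. For each of the finitely many remaining pairs the integral is positive. By (5.3),
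$$\iint Gu^2\ge c\sum_{2n\le m\le3n}(v_n-v_m)^2.$$
Each $n$ occurs in $n+1$ pairs, and each $m$ in at most $(m+1)/2$ pairs. By the triangle inequality, the last sum is at least $(1-2^{-1/2})^2\sum(n+1)v_n^2$.

*The second inequality.* Use the coordinates $\xi=t+x$, $\eta=t-x$. The function $u$ satisfies
$$u_{\xi\eta}=pu,\qquad p=\tfrac14\big(Q(t)-Q(x)\big),$$
where $Q$ is the full potential of $A$. Take $\gamma\ge8$ and put
$$\Omega=\{0<\gamma\eta<\xi<3/2\},\qquad X^2=\iint_\Omega\frac{u^2}{\xi^2}\,d\xi\,d\eta,\qquad Y^2=\iint\frac{\eta u^2}{\xi^3}\,d\xi\,d\eta.$$
The integral of $u^2/\xi^2$ over the part of the triangle where $\xi\le\gamma\eta$ is at most $\gamma Y^2$. We must bound $X$ by $Y$.

Let $Z(\xi,\eta)=u(\xi,\eta)-u(\xi,2\eta)$. For $(\xi,\eta)\in\Omega$ and $\gamma\eta/2<\xi'<\gamma\eta$, the wave equation gives
$$|Z(\xi,\eta)|\le|Z(\xi',\eta)|+\iint_{R_\eta}|pu|,\qquad R_\eta=(\gamma\eta/2,\,3/2)\times(\eta,2\eta).$$
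The rectangle $R_\eta$ lies in the triangle, and on it $|p|\le C\eta\xi^{-3}+|q(x)|+|q(t)|$. Therefore
$$\iint_{R_\eta}p^2\xi^2\le C(\gamma^{-3}+\eta)\le\frac C\gamma,\qquad\Big(\iint_{R_\eta}|pu|\Big)^2\le\frac C\gamma\iint_{R_\eta}\frac{u^2}{\xi^2},$$
with $C$ independent of $\gamma$. Square the estimate for $Z$, average over $\xi'$, and integrate over $\Omega$ with weight $\xi^{-2}$. Using $\int_{\gamma\eta}^\infty\xi^{-2}d\xi=(\gamma\eta)^{-1}$, we obtain
$$\iint_\Omega\frac{Z^2}{\xi^2}\le C\gamma Y^2+C\gamma^{-2}(X^2+\gamma Y^2).$$
A change of variable gives $\iint_\Omega u(\xi,2\eta)^2\xi^{-2}\le\frac12(X^2+\gamma Y^2)$. Hence
$$X\le(2^{-1/2}+C/\gamma)X+C\gamma^{1/2}Y.$$
Fixing a large $\gamma$, we get $X\le CY$. By the symmetry of $u$,
$$\sum v_n^2\|P_{1/2}\alpha_n\|^2=\int_0^{1/2}\!\!\int_0^1u^2\,dt\,dx\le CY^2.$$
The norms $\|P_{1/2}\alpha_n\|$ are bounded below, so the lemma follows. ∎

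Lemma 5.3 applies to the kernels of $\mathcal M\mathcal M^*-I$ and $\mathcal K^*\mathcal K-I$. Indeed, by Lemma 2.1 and triangularity these operators remain Hilbert–Schmidt after multiplication by $x^{-1}$, and $\|\alpha_n/x\|^2\asymp n$.

*Proof of Theorem 5.1.* We first bound $\mathcal M$ and its inverse, and then deduce the bound for $\tilde q$.

**Step 1. An estimate for $M$.** For small $\delta,\sigma>0$ put $W=(1+\delta)V+\sigma$, and set
$$(T_0,T_1)=(B-W,\,B)\ \text{ if }B=H_1,\qquad (T_0,T_1)=(B,\,B+W)\ \text{ if }B=H_0.$$
We claim that $\delta,\sigma$ can be chosen so that Lemma 3.2 applies at every $z=b_m$, and also at $z=\tilde b_N$ for all members of the family with $d\le0$.

For any real $l>-1/2$, the square roots of the eigenvalues of $\mathcal L_l(q)$ are $\pi(n+l/2)+o(1)$; see [11]. So for one fixed small pair $\delta,\sigma$ the required inequalities hold for all large $m$. They persist when $\delta$ and $\sigma$ decrease. The finitely many remaining inequalities are strict at $\delta=\sigma=0$, so they hold for small $\delta,\sigma$ by continuity. This proves the claim.

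Now use Lemma 5.2 with $q$ and $\tilde q$ interchanged. It gives functions $\hat f_m=\mathcal M\tilde\beta_m$ and $\hat g_m$ such that
$$(B-\tilde b_m)\hat f_m=\varepsilon\hat g_m,\qquad\iint GM^2=\sum_m\langle\hat f_m,\hat g_m\rangle-d,\qquad\sum_m\int\frac{\hat g_m^2}V\le\iint GM^2.\tag{5.5}$$
Lemma 3.2 yields $\langle\hat f_m,\hat g_m\rangle\le(1+\delta)^{-1}\int\hat g_m^2/V$, except possibly when $m=N$ and $d>0$.

In the exceptional case, write the equation as $(B-b_N)\hat f_N=\varepsilon(\hat g_N-d\hat f_N)$. Lemma 3.2 and the bound $W\ge\sigma$ give
$$\langle\hat f_N,\hat g_N\rangle\le\frac{1+\delta/2}{1+\delta}\int\frac{\hat g_N^2}V+C\|\hat f_N\|^2.$$
Substituting in (5.5), we get
$$\iint GM^2\le C\quad\text{if }d\le0,\qquad\iint GM^2\le C\Lambda^2\quad\text{if }d>0.\tag{5.6}$$
By triangularity, $P_a\mathcal M\mathcal M^*(I-P_a)=P_aM(I-P_a)\mathcal M^*(I-P_a)$. So (5.3) and the first inequality in (5.4) give
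$$\sum n(\kappa_n^2-1)^2\le C\Lambda^2\iint GM^2.\tag{5.7}$$
For $d\le0$ this implies $(\Lambda^2-1)^2\le C\Lambda^2$, so $\Lambda\le C$. The case $d>0$ occupies the next two steps.

**Step 2. An estimate for $K$ when $d>0$.** Put $\sigma_0=\inf(\lambda_{n+1}-\mu_n)>0$ and $W=V+\sigma_0$. Form the pair $(T_0,T_1)$ as in Step 1, but from $\tilde B$. Since $d>0$, Lemma 3.2 applies at every $z=b_m$, including $m=N$. By (5.2) and (2.6),
$$\iint G\,\frac{V(t)+\sigma_0}{V(x)+\sigma_0}\,K^2\le d.$$
The weight here is comparable to $(t-x)/t^3$.

Let $u$ be the kernel of $\mathcal K^*\mathcal K-I$. For $x<t$ we have $u(x,t)=\big(\mathcal K^*K(\cdot,t)\big)(x)$. Since $\mathcal K^*$ is lower triangular,
$$\int_0^au(x,t)^2\,dx\le\|\mathcal K\|^2\int_0^aK(x,t)^2\,dx,\qquad a\le t.$$
Integrate over $0<a<t$, and then over $t$ with weight $t^{-3}$. The second inequality in (5.4) gives $\sum(\kappa_n^{-2}-1)^2\le C\sup\kappa_n^{-2}$. It follows that $\sup\kappa_n^{-2}\le C$, and therefore
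$$\sum(\kappa_n^{-2}-1)^2\le C.\tag{5.8}$$

**Step 3. $\Lambda$ is bounded when $d>0$.** Suppose that $\Lambda\to\infty$ along a sequence from the family. By (5.6) and (5.7),
$$\kappa_n^2/\Lambda^2\le\Lambda^{-2}+Cn^{-1/2}.$$
After passing to a subsequence, $\kappa_n/\Lambda$ converges uniformly in $n$ to a sequence $k_n$ with $\max k_n=1$. By (5.8), only finitely many $k_n$ are nonzero. Let $\Pi_0$ be the projection onto the span of the corresponding $\alpha_n$. Then $\|(I-\Pi_0)\mathcal M\|=o(\Lambda)$.

Fix $a<1$. We have $(I-P_a)\mathcal MP_a=0$, so $\|(I-P_a)\Pi_0\mathcal MP_a\|=o(\Lambda)$. Finitely many eigenfunctions are linearly independent on $(a,1)$. Hence $\|\mathcal MP_a\|=o(\Lambda)$.

Choose $n$ with $k_n=1$. By (5.1), $P_r\tilde\alpha_n=\kappa_n^{-1}P_r\mathcal M^*P_r\alpha_n$. Therefore
$$\|P_r\tilde\alpha_n\|\le o(1)\|P_r\alpha_n\|\qquad\text{uniformly for }r\le a.$$
Integrating the square of this inequality against $-d(V^j)$, $j=1,2$, we find
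$$\int V^j\tilde\alpha_n^2\le o(1)\int V^j\alpha_n^2+V(a)^j.$$
Now $V(1)=0$ and $a$ is arbitrary. So the left side tends to zero whenever $\int V^j\alpha_n^2<\infty$.

If $A=H_1$, then $\alpha_n=O(x^2)$ and we may take $j=2$. We get
$$\|(\tilde H_0-\mu_n)\tilde\alpha_n\|=\|V\tilde\alpha_n\|\to0.$$
If $A=H_0$, take $j=1$ and put $T=\tilde H_1-\lambda_1+1$, so that $T\ge V+1$. We get
$$\|T^{-1/2}(\tilde H_1-\lambda_n)\tilde\alpha_n\|^2=\|T^{-1/2}V\tilde\alpha_n\|^2\le\int V\tilde\alpha_n^2\to0.$$
Both conclusions contradict the spectral theorem, because $a_n$ stays at a positive distance from the spectrum of $\tilde B$.

Thus $\Lambda\le C$ for the whole family. By (5.6) and (5.7),
$$\iint GM^2\le C,\qquad\sum n(\kappa_n^2-1)^2\le C.\tag{5.9}$$

**Step 4. $\|\mathcal K\|$ is bounded.** By (5.9), $|\kappa_n^2-1|\le Cn^{-1/2}$. So there is $a_0>0$, the same for the whole family, such that
$$\|P_a(\mathcal M\mathcal M^*-I)P_a\|\le\tfrac12\qquad\text{for }a\le a_0.$$
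The $\nu$-measure of $(a_0/2,a_0)$ tends to infinity as $a_0\to0$. Decrease $a_0$ if necessary. By (5.3) and (5.9), for each member of the family there is then $a\in(a_0/2,a_0)$ with $\|P_aM(I-P_a)\|_2\le1/4$. The identity
$$\mathcal M^*P_a\alpha_n=P_a\mathcal M^*\alpha_n+(I-P_a)M^*P_a\alpha_n$$
gives $2^{-1/2}\|P_a\alpha_n\|\le\kappa_n+\frac14\|P_a\alpha_n\|$. Hence $\kappa_n\ge c$ for all $n$, that is, $\|\mathcal K\|\le C$.

**Step 5. Compactness.** For two members of the family, the second marked by the index $1$, we have
$$\big((\mathcal K_1\mathcal M)^*-I\big)-\big(\mathcal K\mathcal M_1-I\big)=\mathcal K(\mathcal M\mathcal M^*-\mathcal M_1\mathcal M_1^*)\mathcal K_1^*.$$
The two terms on the left have lower and upper triangular kernels, so they are orthogonal in the Hilbert–Schmidt class. Consequently,
$$\|M-M_1\|_2+\|K-K_1\|_2\le C\|\mathcal M\mathcal M^*-\mathcal M_1\mathcal M_1^*\|_2.$$
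By (5.9), the sequences $\{\kappa_n^2-1\}$ form a precompact set in $\ell_2$. Hence the operators $M$ and $K$ form precompact sets in the Hilbert–Schmidt norm.

Let $\theta_n$ be the distance from $\alpha_n$ to the line $\mathbb R\tilde\alpha_n$. Let $\theta_m'$ be the distance from $\beta_m$ to $\mathbb R\tilde\beta_m$, which equals the distance from $\tilde\beta_m$ to $\mathbb R\beta_m$. By (5.1), $\theta_n\le\|M^*\alpha_n\|$.

To estimate $\theta'_m$, write $\hat f_m=d_m\beta_m+f_m^\perp$ with $f_m^\perp\perp\beta_m$. For $m\ne N$, (5.5) and (2.2) give
$$\|f_m^\perp\|^2=\sum_{k\ne m}\frac{\langle\hat g_m,\beta_k\rangle^2}{(b_k-b_m)^2}\le\int\frac{\hat g_m^2}V\cdot\sum_{k\ne m}\frac{Ck}{(k^2-m^2)^2}\le\frac Cm\int\frac{\hat g_m^2}V.$$
Since $\tilde\beta_m=\mathcal K\hat f_m$ and $|d_m|\le\Lambda$, we have $\theta_m'\le C(\|K\beta_m\|+\|f_m^\perp\|)$. Together with (5.5), (5.9) and precompactness, this shows that
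$$\sum_{n>n_0}(\theta_n^2+\theta_n'^2)\to0\quad\text{as }n_0\to\infty,\ \text{uniformly over the family.}\tag{5.10}$$

**Step 6. The bound in $L_2$.** Suppose that $\|\zeta\|\to\infty$ along a sequence. We may assume that $\zeta/\|\zeta\|$ converges weakly to some $\zeta_\infty$, and that $\mathcal M$ converges in norm to an invertible operator. By (5.1), each $\tilde\alpha_n$ converges in $L_2$, and the limits $\alpha_n^\infty$ form a complete system.

For $v\in C_0^\infty(0,1)$ the quantity
$$\langle\zeta\tilde\alpha_n,v\rangle=\langle\tilde\alpha_n,(a_n-A)v\rangle$$
stays bounded. Dividing by $\|\zeta\|$, we obtain $\zeta_\infty\alpha_n^\infty=0$ for all $n$. By completeness, $\zeta_\infty=0$. So each coordinate of $F'(q)\zeta/\|\zeta\|$ tends to zero.

On the other hand, $\int\zeta=0$ by (1.2), and $\zeta$ is orthogonal to $\alpha_n\tilde\alpha_n$ and $\beta_n\tilde\beta_n$ for $n\ne N$. The functions $\alpha_n,\beta_n$ are uniformly bounded, so for these $n$
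$$|\langle\zeta,\alpha_n^2-1\rangle|\le C\theta_n\|\zeta\|,\qquad|\langle\zeta,\beta_n^2-1\rangle|\le C\theta_n'\|\zeta\|.$$
By (5.10), $F'(q)\zeta/\|\zeta\|\to0$ in $\ell_2$. This contradicts Theorem 4.1(b), and Theorem 5.1 is proved. ∎

## §6. Completion of the proof of the main theorem

Assertion 1 was proved in §3. By Theorem 4.1(b), $F$ is a local diffeomorphism at every point of $F^{-1}(\mathcal D)$, and by assertion 1 it is injective there. To prove assertion 2, it remains to show that every $s\in\mathcal D$ is attained.

Adding a constant to $q$ changes only $s_0$, so we may assume that $s_0=0$. The zeros of $J_{l+1/2}$ and $J_{l+3/2}$ interlace, so $F(0)=0$ belongs to $\mathcal D$. Hence the range of $F$ contains a neighbourhood of zero in $\mathcal D$. Replacing sufficiently many initial coordinates of $s$ by zeros, we obtain a point $s'$ of this neighbourhood.

The set $\mathcal D$ is open and convex, and $s-s'$ has finitely many nonzero coordinates. So $s'$ can be joined to $s$ inside $\mathcal D$ by finitely many segments, along each of which only one eigenvalue changes.

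Suppose that the initial point of such a segment is attained. The attained points of the segment form a relatively open set, by Theorem 4.1(b). This set is also closed. Indeed, the corresponding potentials are bounded by Theorem 5.1, and $F$ is weakly continuous by Theorem 4.1(a). Thus the whole segment is attained. After finitely many steps we reach $s$, and assertion 2 follows.

By Theorem 4.1(c), assertion 3 will follow once we show that $F^{-1}(\mathcal D(r,h))$ is bounded. The set $\mathcal D(r,h)$ is weakly compact and lies in $\mathcal D$. So it suffices to prove that $F^{-1}(s^{(j)})$ is bounded whenever $s^{(j)}\in\mathcal D(r,h)$ converge weakly to a point $s$. By assertion 2, $s=F(q)$ for some $q$. Put
$$D=F'(q),\qquad p_j=q+D^{-1}(s^{(j)}-s).$$
Then $p_j\to q$ weakly, and Theorem 4.1(a) gives
$$F(p_j)-s^{(j)}=\int_0^1\big(F'(q+t(p_j-q))-D\big)(p_j-q)\,dt\to0$$
in norm. The same theorem provides $\epsilon>0$ such that $\|I-D^{-1}F'(p)\|\le1/2$ for $\|p-p_j\|\le\epsilon$ and all large $j$.

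For large $j$, the mapping $p\mapsto p-D^{-1}(F(p)-s^{(j)})$ is therefore a contraction of the ball $\|p-p_j\|\le\epsilon$ into itself. By assertion 1, its fixed point is $F^{-1}(s^{(j)})$. Since the $p_j$ are bounded, so are these potentials. The Main Theorem is proved. ∎
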